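\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ball}{\mathfrak{B}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lat}{Lat}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title[Quasiaffine orbits of invariant subspaces]{Quasiaffine orbits of invariant subspaces for operators of class $C_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bercovici's problem of describing the quasiaffine orbit of an invariant subspace for an operator of class $C_0$. For every such operator without eigenvalues, we describe all orbits by explicit identities involving finitely many vectors at a time. For $T=T_0\oplus T_0\oplus\cdots$, with $T_0$ an arbitrary operator of class $C_0$, we prove a dichotomy. If on each root space $T_0$ is similar to a direct sum of Jordan cells which all have the same size, or all have size at most two, then the orbit relation is Borel. In every other case it is a universal analytic quasi-order, and this happens already for a $4\times4$ matrix $T_0$. We also show that the Jordan operator $S(z^4)\oplus S(z^3)\oplus S(z^3)\oplus\cdots$ has an orbit which is not a Borel set.
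\end{abstract}
\maketitle

\section{Introduction}

Consider two pairs $(T_1,M_1)$ and $(T_2,M_2)$, each consisting of a bounded operator $T_i$ on a separable Hilbert space $\hil_i$ and a closed subspace $M_i$ invariant for $T_i$. A \emph{morphism} from the first pair to the second is a bounded operator $X:\hil_1\to\hil_2$ with $XT_1=T_2X$ and $XM_1\subset M_2$. We write $M_1\prec M_2$ if some morphism $X$ has the three properties
\[
\text{(I)}\ \ \ker X=\{0\},\qquad \text{(D)}\ \ \ol{X\hil_1}=\hil_2,\qquad \text{(F)}\ \ \ol{XM_1}=M_2 .
\]
The subspaces $M_2$ obtained in this way form the \emph{quasiaffine orbit} of $M_1$. If $\prec$ holds in both directions, the subspaces are \emph{quasisimilar}, written $M_1\sim M_2$. Bercovici \cite[Problem 5.2]{Ber91} asked for a description of these orbits for operators of class $C_0$.

The known answers concern special operators and are phrased in terms of Jordan models. Uniform Jordan operators $S(\theta)\oplus S(\theta)\oplus\cdots$ were treated up to quasisimilarity by Bercovici and Tannenbaum \cite{BT} in finite multiplicity, and by Bercovici and Smotzer \cite{BS} in infinite multiplicity. Clou\^atre \cite{Cl1} determined their quasiaffine orbits: $M_1\prec M_2$ exactly when the two restrictions are quasisimilar and the compression to $M_2^\perp$ can be injected in the compression to $M_1^\perp$. He extended this to $T_0\oplus T_0\oplus\cdots$ with $T_0$ multiplicity-free, and he settled the case of multiplicity two in \cite{Cl2}. Li and M\"uller \cite{LM} showed that the models of the restriction and the compression do not suffice in multiplicity three. For nilpotent matrices of order $n$, there are finitely many indecomposable pairs if $n\le5$, and the problem is wild if $n\ge7$ (see \cite{RS}). This leaves open whether the orbits of a general operator can be described in some other way.

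We first give such a description for all operators of class $C_0$ without eigenvalues, with no assumption on multiplicity or on the Jordan model (Theorem \ref{thm:singular}). For these operators, $M_1\prec M_2$ as soon as (I), (D) and (F) are satisfied by three possibly different morphisms. Each of the three conditions is then equivalent to an identity for an explicit function of finitely many vectors.

Next we determine how far descriptions of this kind can go. Any criterion for $M_1\prec M_2$ which consists of countably many Borel tests makes $\prec$ a Borel relation on the lattice $\lat(T)$ of invariant subspaces. At the other extreme, $\prec$ may be a \emph{universal analytic quasi-order}, meaning that every analytic quasi-order can be encoded in it. Then no such criterion exists, and classifying invariant subspaces up to quasisimilarity is as hard as classifying separable Banach spaces up to isomorphism \cite{FLR}.

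Call a nilpotent operator \emph{tame} if it is similar to an orthogonal direct sum of Jordan cells which either all have the same size or all have size at most two. Our main result (Theorem \ref{thm:main}) concerns $T=T_0\oplus T_0\oplus\cdots$, where $T_0$ is any operator of class $C_0$:
\begin{quote}
\emph{If $T_0-\lambda$ is tame on the root space of each eigenvalue $\lambda$, then $\prec$ is Borel on $\lat(T)$. Otherwise, $\prec$ is a universal analytic quasi-order.}
\end{quote}
The second alternative occurs for $T_0=S(z^3)\oplus S(z)$, well inside the range where the finite-dimensional problem has finite type. It also occurs for every square-zero contraction $T_0$ with non-closed range. All these operators $T$ have uniform Jordan models. Finally, we show that adding one larger block to a uniform Jordan operator can produce an orbit which is not Borel (Theorem \ref{thm:jordan}).

The proof of universality starts from the normal form for analytic quasi-orders of Louveau and Rosendal \cite{LR}; we realize their witnesses as winding numbers. Baire category arguments have long been used for the class $C_0$ (see \cite{Ber88}). Our use of infinitely many spare blocks to make a range dense follows an idea of \cite[Lemma 3.3]{Cl1}. For other phenomena peculiar to systems of subspaces in infinite dimensions, see \cite{EW}.

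Section 2 contains preliminaries. Sections 3 and 4 contain the positive results, Section 5 the main theorem, and Section 6 the result on Jordan operators.

\section{Background and preliminaries}

All Hilbert spaces are complex and separable, and $\N=\{0,1,2,\ldots\}$. We write $\eta\otimes\xi$ for the operator $h\mapsto\langle h,\xi\rangle\eta$, and $T^{(\infty)}$ for $T\oplus T\oplus\cdots$. A \emph{quasiaffinity} is an injective bounded operator with dense range.

Our reference for the class $C_0$ is \cite{Ber88}. It consists of the completely non-unitary contractions $T$ such that $u(T)=0$ for some non-zero $u\in H^\infty$. Such functions $u$ are the multiples of an inner function $m_T$, whose zeros in $\D$ are the eigenvalues of $T$. If $u$ is inner and coprime to $m_T$, then $u(T)$ is a quasiaffinity. For $\theta$ inner, $S(\theta)$ is the compression of the shift to $H^2\ominus\theta H^2$. A \emph{Jordan operator} is a sum $\bigoplus_nS(\theta_n)$ in which $\theta_{n+1}$ divides $\theta_n$. Every operator of class $C_0$ is quasisimilar to a unique Jordan operator, its \emph{Jordan model}.

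The operator $S(z^m)$ is the nilpotent Jordan cell of size $m$. By \emph{cells of size $m$ indexed by} a Hilbert space $U$ we mean the operator $[u]_i\mapsto[u]_{i-1}$ on the sum $[U]_1\oplus\cdots\oplus[U]_m$ of $m$ copies of $U$, where $[u]_0=0$.

\begin{theorem}[\cite{BS}, Theorem 2.5]\label{thm:BS}
If $T=S(\theta)^{(\infty)}$, then the quasisimilarity class of $M\in\lat(T)$ is determined by the Jordan models of $T|M$ and of the compression of $T$ to $M^\perp$.
\end{theorem}

For descriptive set theory we refer to \cite{Kec}. Identifying a subspace $M$ with its projection $P_M$, the strong operator topology makes $\lat(T)$ a Polish space. The relation $\prec$ on $\lat(T)$ is a quasi-order. It is analytic, being the projection of a Borel set of triples $(M_1,M_2,X)$ with $\|X\|\le1$. It is \emph{universal} if for each analytic quasi-order $R$ on $2^\N$ there is a Borel map $x\mapsto M_x$ such that $xRy$ if and only if $M_x\prec M_y$. Universal analytic equivalence relations are defined likewise.

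\begin{theorem}[\cite{LR}, Theorem 2.4]\label{thm:LR}
Let $R$ be an analytic quasi-order on $2^\N$. There is a set $S\subset\bigcup_n(2^n\times2^n\times\N^n)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $xRy$ if and only if some $\alpha\in\N^\N$ satisfies $(x|n,y|n,\alpha|n)\in S$ for all $n$.
\item[\rm(ii)] $(u,u,s)\in S$ whenever $u$ and $s$ have the same length.
\item[\rm(iii)] If $(u,v,s)\in S$ and $(v,w,t)\in S$, then $(u,w,s+t)\in S$.
\end{enumerate}
\end{theorem}

Let $T$ be of class $C_0$ on $\hil$. Write $m_T=\prod_j\phi_j$, where $\phi_0$ is the singular factor and the other $\phi_j$ are powers of Blaschke factors with distinct zeros. Put $u_j=m_T/\phi_j$, $\hil^j=\ker\phi_j(T)$ and $M^j=M\cap\hil^j$. The operator $T|\hil^0$ has no eigenvalues. If $\phi_j(\lambda)=0$, then $\hil^j$ is the root space of $\lambda$, and we call the nilpotent operator $(T-\lambda)|\hil^j$ a \emph{root part} of $T$. A root space has the invariant complement $\ker u_j(T)$, since $\phi_j$ and $u_j$ then generate the unit ideal of $H^\infty$.

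\begin{proposition}\label{prop:local}
For $M_1,M_2\in\lat(T)$, we have $M_1\prec M_2$ if and only if $M_1^j\prec M_2^j$ in $\lat(T|\hil^j)$ for every $j$.
\end{proposition}
\begin{proof}
Let $M\in\lat(T)$. The operator $u_j(T)$ maps $M$ into $M^j$ and is a quasiaffinity on $M^j$, so $M^j=\ol{u_j(T)M}$. The $u_j$ generate a weak-star dense ideal, so $M=\bigvee_jM^j$.

If $X$ implements $M_1\prec M_2$, the first formula, applied to $M_1$, $M_2$ and $\hil$, shows that $X|\hil^j$ implements $M_1^j\prec M_2^j$. Conversely, let contractions $X_j$ implement these relations, and put $X=\sum_j2^{-j}X_ju_j(T)$. On $\hil^j$ only the $j$th term is non-zero, so $X|\hil^j$ implements $M_1^j\prec M_2^j$. The second formula, applied to $\ker X$, $\hil$, $M_1$ and $M_2$, gives (I), (D) and (F).
\end{proof}

For $M_1,M_2\in\lat(N)$, write $M_1\prec_0M_2$ if some operator commuting with $N$ restricts to a quasiaffinity from $M_1$ to $M_2$.

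\begin{lemma}\label{lem:summand}
If $T-\lambda$ is similar to $N\oplus N'$, then there is a continuous map $\kappa:\lat(N)\to\lat(T)$ such that
\[
M_1\prec M_2\ \Longrightarrow\ \kappa M_1\prec\kappa M_2\ \Longrightarrow\ M_1\prec_0M_2 .
\]
\end{lemma}
\begin{proof}
We may assume that $T=N\oplus N'$, and we put $\kappa M=M\oplus\{0\}$. For the first implication use $X\oplus I$. For the second, compress to the first summand.
\end{proof}

\begin{lemma}\label{lem:split}
Let $N$ be an operator on $\hil$ with $N^m=0$.
\begin{enumerate}
\item[\rm(i)] If $N^{m-1}$ is bounded below on a closed subspace $V$, then $V+NV+\cdots+N^{m-1}V$ is closed and has a closed invariant complement. On this subspace, $N$ is similar to a direct sum of cells of size $m$.
\item[\rm(ii)] Either $N$ is similar to a direct sum of cells, or it is similar to $N_1\oplus N_2$ where, for some $r$, $N_1^{r+1}=0$ and $\ran N_1^r$ is not closed.
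\end{enumerate}
\end{lemma}
\begin{proof}
Choose a bounded $G:\hil\to V$ with $GN^{m-1}v=v$ on $V$. Define $\alpha:V^m\to\hil$ and $\beta:\hil\to V^m$ by
\[
\alpha(v_0,\ldots,v_{m-1})=\sum_iN^iv_i,\qquad \beta h=(GN^{m-1-i}h)_{i=0}^{m-1}.
\]
Both maps intertwine $N$ and the forward shift on $V^m$. The matrix of $\beta\alpha$ is triangular with identities on the diagonal, so it is invertible. Thus $\hil=\ran\alpha\dotplus\ker\beta$, which proves (i).

For (ii), we may assume that $\ran N^{m-1}$ is closed. Apply (i) with $V=(\ker N^{m-1})^\perp$. Then $\ran N^{m-1}\subset\ran\alpha$, so $N^{m-1}$ vanishes on $\ker\beta$, and we conclude by induction on $m$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\K$ be the norm closure of a linear space of finite rank operators, and let $B,C$ be fixed bounded operators. If $BXC$ is injective for one $X\in\K$, then it is injective for all $X$ in a dense $G_\delta$ subset of $\K$. The same holds for the property of having dense range.
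\end{lemma}
\begin{proof}
Having dense range is a countable conjunction of the open conditions $\dist(k,\ran BXC)<1/n$. Taking adjoints, it remains to prove that injectivity is a dense property. Let $Y=BXC$ be injective and let $Z\in\K$ have finite rank. For $\eps\neq0$, the kernel of $BZC+\eps Y$ lies in the finite-dimensional space $Y^{-1}(\ran BZC)$. On that space, $BZC+\eps Y$ is injective for all but finitely many $\eps$.
\end{proof}

\section{Operators without eigenvalues}

Throughout this section, $(T_1,M_1)$ and $(T_2,M_2)$ are pairs in which $T_1$ and $T_2$ are of class $C_0$ and have no eigenvalues. Let $\ball$ be the set of morphisms of norm at most one. It is a Polish space in the strong topology, in the topology of strong convergence of adjoints, and in the $*$-strong topology.

\begin{lemma}\label{lem:roots}
If some morphism has one of the properties {\rm(I), (D), (F)}, then the elements of $\ball$ with that property form a dense $G_\delta$ for the $*$-strong topology.
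\end{lemma}
\begin{proof}
Each property defines a $G_\delta$, as in the previous proof. The function $\theta=m_{T_1}m_{T_2}$ has no zeros, so we can write $\theta=e^{-g}$ with $\re g\ge0$. Put $v_n=e^{-g/n}$. Then $v_n(T_i)^n=0$. Moreover $v_n\to1$ pointwise and boundedly, so the contractions $v_n(T_i)$ tend to $I$ weakly, and hence $*$-strongly.

Let $X\in\ball$ have the given property, let $Z\in\ball$ be arbitrary, and consider
\[
Y=\eps X+(1-\eps)v_n(T_2)Z=\eps X+(1-\eps)Zv_n(T_1)\in\ball,\qquad 0<\eps<1 .
\]
These operators approximate $Z$, so it suffices to check that $Y$ inherits the property. The space $\ker Y$ is invariant for the nilpotent operator $v_n(T_1)$. If it is non-zero, it contains a vector $h\neq0$ with $v_n(T_1)h=0$, and then $Xh=0$. This settles (I). The same argument applies to $Y^*$ and to the adjoint of $Y|M_1:M_1\to M_2$, which settles (D) and (F).
\end{proof}

For a finite rank operator $W:\hil_2\to\hil_1$, define
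\[
\rho(W)=\inf_{A,B}\big\|W+T_1A-AT_2+P_{M_1}BP_{M_2^\perp}\big\|_1 ,
\]
where $\|\cdot\|_1$ is the trace norm and $A,B:\hil_2\to\hil_1$ range over the finite rank operators. For $\mathbf h\in\hil_1^p$ and $\mathbf k\in\hil_2^p$, define
\begin{align*}
d(\mathbf h;\mathbf k)&=\sup\Big\{\re\langle\mathbf k,\mathbf f\rangle-\rho\Big(\sum_ih_i\otimes f_i\Big):\mathbf f\in\hil_2^p,\ \|\mathbf f\|\le1\Big\},\\
d_*(\mathbf k;\mathbf h)&=\sup\Big\{\re\langle\mathbf h,\mathbf f\rangle-\rho\Big(\sum_if_i\otimes k_i\Big):\mathbf f\in\hil_1^p,\ \|\mathbf f\|\le1\Big\}.
\end{align*}

\begin{theorem}\label{thm:singular}
The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] $M_1\prec M_2$.
\item[\rm(ii)] Each of {\rm(I), (D), (F)} is satisfied by some morphism.
\item[\rm(iii)] The morphisms satisfying {\rm(I), (D)} and {\rm(F)} contain a dense $G_\delta$ subset of $\ball$ for the $*$-strong topology.
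\item[\rm(iv)] For all $p\ge1$, $\mathbf h\in\hil_1^p$ and $\mathbf k\in\hil_2^p$,
\begin{align}
\inf_{k\in\hil_2}d_*(\mathbf k,k;\mathbf h,h)&=d_*(\mathbf k;\mathbf h)&&\text{for every }h\in\hil_1,\label{eq:I}\\
\inf_{h\in\hil_1}d(\mathbf h,h;\mathbf k,k)&=d(\mathbf h;\mathbf k)&&\text{for every }k\in\hil_2,\label{eq:D}\\
\inf_{h\in M_1}d(\mathbf h,h;\mathbf k,k)&=d(\mathbf h;\mathbf k)&&\text{for every }k\in M_2.\label{eq:F}
\end{align}
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear, and (ii)$\Rightarrow$(iii) follows from Lemma \ref{lem:roots} and Baire's theorem.

Under the trace pairing, the annihilator of the operators $T_1A-AT_2+P_{M_1}BP_{M_2^\perp}$ is the space of morphisms. By the Hahn--Banach theorem, $\rho(W)=\max_{X\in\ball}\re\tr(XW)$. Thus $\mathbf f\mapsto\rho(\sum_i h_i\otimes f_i)$ is the support function of the weakly compact convex set $\{(Xh_i)_i:X\in\ball\}$. The adjoints are treated in the same way, and we obtain
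\begin{equation}\label{eq:dist}
d(\mathbf h;\mathbf k)=\min_{X\in\ball}\|X\mathbf h-\mathbf k\|,\qquad d_*(\mathbf k;\mathbf h)=\min_{X\in\ball}\|X^*\mathbf k-\mathbf h\| .
\end{equation}

Assume (iii). The inequality $\ge$ in \eqref{eq:D} is trivial. For the other one, choose $X\in\ball$ with dense range which nearly attains $d(\mathbf h;\mathbf k)$, and then choose $h$ with $Xh$ close to $k$. The identities \eqref{eq:I} and \eqref{eq:F} follow in the same way.

Assume (iv). Given $X_0\in\ball$ and $\mathbf h$, apply \eqref{eq:D} with $\mathbf k=X_0\mathbf h$, so that $d(\mathbf h;\mathbf k)=0$. We find that each of the open sets $\{X\in\ball:\dist(k,\ran X)<1/n\}$ is strongly dense. By Baire's theorem, some morphism satisfies (D). Likewise \eqref{eq:F} gives (F). Using strong convergence of adjoints, \eqref{eq:I} gives a morphism whose adjoint has dense range, which is (I). Hence (ii) holds.
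\end{proof}

\begin{corollary}\label{cor:borel}
If $T$ is of class $C_0$ and has no eigenvalues, then $\prec$ is a Borel relation on $\lat(T)$.
\end{corollary}
\begin{proof}
For fixed $W$, $A$ and $B$, the norm in the definition of $\rho$ is a continuous function of $(M_1,M_2)$. The infimum defining $\rho$ and the suprema defining $d$ and $d_*$ can be taken over fixed countable sets. So $d$ and $d_*$ are Borel in $(M_1,M_2)$, and by \eqref{eq:dist} they are Lipschitz in the vectors. All vectors in (iv) can therefore be taken from a fixed countable dense set, after projecting $h$ and $k$ onto $M_1$ and $M_2$ in \eqref{eq:F}.
\end{proof}

Condition (ii) also yields a Schr\"oder--Bernstein theorem.

\begin{corollary}
If each of the pairs $(T_1,M_1)$ and $(T_2,M_2)$ is quasisimilar to an orthogonal direct summand of the other, then $M_1\sim M_2$.
\end{corollary}
\begin{proof}
Composing with the inclusions of the summands gives morphisms with (I) in both directions. Composing with the projections onto the summands gives morphisms with (D) and (F) in both directions.
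\end{proof}

\section{Operators with tame root parts}

\begin{lemma}\label{lem:square}
If $N^2=0$ and $N$ has closed range, then $\lat(N)$ has only countably many quasisimilarity classes.
\end{lemma}
\begin{proof}
Let $N$ act on $\hil$. We treat separately the subspaces $M$ with $NM$ of finite and of infinite dimension.

\emph{Case 1: $\dim NM<\infty$.} We show that $(N,M)$ is quasisimilar to a direct sum of pairs consisting of a cell of size one or two and one of its invariant subspaces. There are only countably many such sums.

Choose $V\subset M$ which $N$ maps bijectively onto $NM$, and split off $V+NV$ by Lemma \ref{lem:split}(i). This reduces us to the case $M\subset\ker N$. After a similarity, $N$ is also a partial isometry. Let $P$ and $Q$ be the projections of $\ker N$ onto $\ran N$ and $M$. As in \cite{Hal}, we use the fact that $(P-Q)^2$ commutes with $P$ and $Q$. Let $K_0$ be its kernel, and let $K_j$ be its spectral subspace for $(2^{-j},2^{-j+1}]$, $j\ge1$. The spaces $K_j\oplus N^*K_j$ decompose the pair $(N,M)$ orthogonally.

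On $K_0$ we have $P=Q$. For $j\geq1$, the operator $P-Q$ is invertible on $K_j$, so $K_j=PK_j\dotplus QK_j$. Each piece is therefore similar to a direct sum of the required kind. Multiplying these similarities, or their inverses, by small positive constants and taking direct sums, we obtain the two required morphisms.

\emph{Case 2: $\dim NM=\infty$.} Define decreasing spaces $\Omega_j(M)$ and increasing spaces $Y_j(M)$ by
\begin{gather*}
\Omega_0=(M+N\hil)^\perp,\qquad \Omega_1=(M+\ker N)^\perp=N^*\big((NM)^\perp\big),\qquad \Omega_2=N^*(M^\perp),\\
Y_0=\ker N,\qquad Y_1=N^{-1}M,\qquad Y_2=\hil ,
\end{gather*}
and put $\Omega_3=\{0\}$. The second formula for $\Omega_1$ holds because $\ran N^*$ is closed. Note that $\Omega_0\cap Y_j^\perp=\ol{\Omega_{j+1}}$. It suffices to prove that $M_1\prec M_2$ whenever $NM_1$ and $NM_2$ are infinite-dimensional and the dimensions of $\Omega_j(M_1)$ and $\Omega_j(M_2)$ agree in $\N\cup\{\infty\}$ for $j=0,1,2$.

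Let $\K$ be the norm closure of the finite rank morphisms, and let $\Pi$ be the projection onto $\Omega_0(M_2)$. The operator $Z(\eta,\xi)=\eta\otimes N^*\xi+N\eta\otimes\xi$ commutes with $N$, and it is a morphism if $\eta\in M_2$. We construct three elements of $\K$. In each, the $\eps_i>0$ are small enough for norm convergence.

First take $\eta_i\in M_2$ with $(N\eta_i)$ orthonormal, and take $(\xi_i)$ dense in $\hil$. Then $\sum\eps_iZ(\eta_i,\xi_i)$ is injective on $\ker N$, so it satisfies (I).

Next take $m_i\in M_1$ with $(Nm_i)$ orthonormal, and take $(\eta_i)$ dense in $M_2$. The operator $X=\sum\eps_iZ(\eta_i,Nm_i)$ satisfies $Xm_i\in\eps_i\eta_i+\ol{NM_2}$. So $XM_1+NM_2$ is dense in $M_2$. Applying $N$ gives $NM_2\subset\ol{XM_1}$, and $X$ satisfies (F).

For the third element, let $\omega\in\Omega_j(M_1)$ and $\eta\in Y_j(M_2)$. There is a finite rank morphism $Z$ with $\Pi Z=\Pi\eta\otimes\omega$. Indeed, if $j=0$ take $Z=\eta\otimes\omega$. Otherwise take $Z=Z(\eta,\xi)$, where $\omega=N^*\xi$, with $\xi\perp NM_1$ if $j=1$ and $\xi\perp M_1$ if $j=2$.

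We select pairs $(\omega_i,\eta_i)$ of this kind, going through $j=2,1,0$ in that order. If $\Omega_j(M_1)$ is finite-dimensional, take an orthonormal basis of $\Omega_j(M_1)\ominus\Omega_{j+1}(M_1)$. Pair it with equally many vectors of $Y_j(M_2)$ whose images under $\Pi$ span $\ol{\Pi Y_j(M_2)}$ modulo $\ol{\Pi Y_{j-1}(M_2)}$, where $Y_{-1}=\{0\}$. This is possible because the dimensions agree. At the first $j$ for which $\Omega_j(M_1)$ is infinite-dimensional, pair an infinite orthonormal sequence in $\Omega_j(M_1)\ominus\Omega_{j+1}(M_1)$ with a dense sequence in $Y_j(M_2)$, and stop. The $\omega_i$ are orthonormal and the $\Pi\eta_i$ span a dense subspace of $\Omega_0(M_2)$. With $Z_i$ the corresponding morphisms, $\Pi\sum\eps_iZ_i$ has dense range in $\Omega_0(M_2)$.

By Lemma \ref{lem:generic}, a single $X\in\K$ has all three properties. Then $X\hil+M_2+N\hil$ is dense and $M_2\subset\ol{X\hil}$. So $X\hil+N\hil$ is dense, and applying $N$ as before gives (D).
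\end{proof}

\begin{theorem}\label{thm:borel}
Let $T$ be of class $C_0$, and suppose that every root part of $T$ is tame or acts on a finite-dimensional space. Then $\prec$ is a Borel relation on $\lat(T)$.
\end{theorem}
\begin{proof}
The maps $M\mapsto M^j$ are Borel, since $P_{M^j}$ is the strong limit of $(P_MP_{\hil^j})^n$. By Proposition \ref{prop:local} and Corollary \ref{cor:borel}, it is enough to consider one root part $N$. In finite dimensions $\prec$ is $\sigma$-compact.

If $N$ is tame and the dimension is infinite, then $\lat(N)$ has countably many quasisimilarity classes, by Theorem \ref{thm:BS} or Lemma \ref{lem:square}. Each class is analytic, and so is its complement, which is a countable union of classes. By Souslin's theorem the classes are Borel. The relation $\prec$ is a countable union of products of classes.
\end{proof}

\section{Infinite ampliations}

Fix an analytic quasi-order $R$ on $2^\N$. We encode $R$ first by countably many subspaces, then by one subspace and one operator range, and finally by invariant subspaces.

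\begin{lemma}\label{lem:systems}
There are an infinite-dimensional Hilbert space $E$ and orthogonal projections $Q_n^x$ on $E$, for $n\in\N$ and $x\in2^\N$, such that each map $x\mapsto Q_n^x$ is locally constant and the following holds. Call a bounded operator $A$ on $E$ \emph{$(x,y)$-admissible} if $A\ran Q_n^x\subset\ran Q_n^y$ for every $n$.
\begin{enumerate}
\item[\rm(i)] If $xRy$, then there is an $(x,y)$-admissible quasiaffinity.
\item[\rm(ii)] If there is an injective $(x,y)$-admissible operator, then $xRy$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the statement with ``injective'' replaced by ``with dense range''. The lemma follows by applying this to the reverse of $R$ and passing to adjoints and orthogonal complements. Let $S$ be as in Theorem \ref{thm:LR}.

Let $\mathcal L$ be the Hilbert space of Laurent series with orthogonal basis $(z^k)_{k\in\mathbb Z}$, where $\|z^k\|=1$ and $\|z^{-k}\|=k!$ for $k\ge0$. Its elements are holomorphic on $\D_0=\D\setminus\{0\}$, and multiplication by $z$ is a contractive quasiaffinity of $\mathcal L$. Let $\mathcal W$ be the Sobolev space $W^{1,2}[0,1]$. For $n\ge1$, the space $E_n=\mathcal W\otimes\mathcal L^{\otimes n}$ consists of continuous functions $f(t,z)$ on $K_n=[0,1]\times\D_0^n$ which are holomorphic in $z$. It has bounded point evaluations and contains the constant function $1_n$. We regard $E=\bigoplus_{n\geq1}E_n$ as a space of functions $f=(f_n)$ on the disjoint union $K$ of the $K_n$.

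The projections are those onto the following countably many subspaces.
\begin{enumerate}
\item[(a)] $\{f:f(p)=0\}$, for $p$ in a countable dense subset of $K$.
\item[(b)] $\{f:f_n(1,z)=f_{n+1}(0,z,\frac12)\}$, for $n\ge1$ and $z$ in a countable dense subset of $\D_0^n$.
\item[(c)] $G_u^x=\mathcal W\otimes\bigvee\{z^s:(u,x|n,s)\in S\}\subset E_n$, for $n\ge1$ and $u\in2^n$.
\end{enumerate}

Suppose that $xRy$, with witness $\alpha=(\alpha_1,\alpha_2,\ldots)$. Let $A$ act on $E_n$ as multiplication by
\[
F_n(t,z)=(1-t+2^{-\alpha_{n+1}}t)\,z_1^{\alpha_1}\cdots z_n^{\alpha_n}.
\]
The first factor is an invertible multiplier of $\mathcal W$ of norm at most $2$. Hence $A$ is a bounded quasiaffinity. It preserves the subspaces (a). It preserves the subspaces (b) because $F_n(1,z)=F_{n+1}(0,z,\frac12)$. Finally, $AG_u^x\subset G_u^y$ by Theorem \ref{thm:LR}(iii).

Conversely, let $A$ be $(x,y)$-admissible with dense range. By (a) and continuity, $A$ is multiplication by the function whose restriction to $K_n$ is $F_n=(A1_n)|K_n$. Since the range is dense, $F_n$ has no zeros. Applying (b) to $1_n+1_{n+1}$ gives $F_n(1,z)=F_{n+1}(0,z,\frac12)$ for all $z$.

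For $j\le n$, consider the winding number of $F_n$ as $z_j$ goes once around the origin. By connectedness it does not depend on $t$ or on the other variables. By the identity just proved, it does not depend on $n$. Call it $\alpha_j$.

We have $1_n\in G_{x|n}^x$ by Theorem \ref{thm:LR}(ii), so $F_n\in G_{x|n}^y$. Thus $f=F_n(0,\cdot)$ is holomorphic on $\D^n$, and its Taylor series only involves monomials $z^s$ with $(x|n,y|n,s)\in S$. Fix all variables but $z_j$ in $\D_0$. By the argument principle, $f$ vanishes to order exactly $\alpha_j\ge0$ at $z_j=0$. Therefore $g=z^{-\alpha|n}f$ and $1/g$ are holomorphic on $\D_0^n$, with a removable singularity at $0$ in each variable separately. Their Laurent series contain no negative powers, so both extend to $\D^n$, and $g(0)\neq0$. This means that $z^{\alpha|n}$ occurs in $f$. Hence $(x|n,y|n,\alpha|n)\in S$ for all $n$, and $xRy$.
\end{proof}

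We may and do assume that each map $x\mapsto Q_n^x$ occurs infinitely often in the list. Let $\E=\bigoplus_{n\ge0}E$, identify $E$ with the summand of index $0$, and put $\E'=\E\ominus E$. Set
\[
c_n=2^{-n^2},\qquad s_n=2^{-n^3},\qquad \pi_n^x=I-Q_n^x+\frac{1}{n+1}Q_n^x,\qquad D=\bigoplus_ns_nI .
\]
Define $\Phi_x:E\to\E$ and $\Psi_x,D_x:\E\to\E$ by
\[
\Phi_xv=(c_n\pi_n^xv)_n,\qquad \Psi_x(v+v')=\Phi_xv+v'\quad(v\in E,\ v'\in\E'),\qquad D_x=\Psi_x^{-1}D .
\]
Since $c_0\pi_0^x=I$, the operator $\Phi_x$ is bounded below, $\Psi_x$ is invertible, and $D_x$ is a quasiaffinity. All three depend continuously on $x$ in norm.

\begin{lemma}\label{lem:range}
Let $x,y\in2^\N$, and let $Y=(Y_{nj})$ denote a bounded operator on $\E$.
\begin{enumerate}
\item[\rm(i)] If $xRy$, there is a block diagonal quasiaffinity $\widehat A$ of $\E$ such that $\widehat A\Phi_x=\Phi_y\widehat A|E$ and $\widehat AD_x=D_y\widehat A$.
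\item[\rm(ii)] Suppose that $Y\Phi_x=\Phi_yA$ with $A$ injective, and that $\|Y_{nj}\|\le Cs_n/s_j$ for some $C$ and all $j<n$. Then $xRy$.
\item[\rm(iii)] Suppose that $Y$ maps $E$ injectively into $E$, and maps $\ran D_x$ into $\ran D_y$. Then $xRy$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $A$ be an $(x,y)$-admissible quasiaffinity. The quasiaffinities
\[
A_n=\pi_n^yA(\pi_n^x)^{-1}=\pi_n^yA(I-Q_n^x)+AQ_n^x
\]
have norm at most $2\|A\|$, and $A_0=A$. Put $\widehat A=\bigoplus_nA_n$. Then $\widehat A\Phi_x=\Phi_yA$, so $\widehat A\Psi_x=\Psi_y\widehat A$. Also $\widehat A$ commutes with $D$.

(ii) The operator $A$ is bounded because $\Phi_y$ is bounded below. Fix $k$ and a unit vector $v\in\ran Q_k^x$. Let $n$ run through the indices at which the $k$th map is repeated, so that $\|\pi_n^xv\|=1/(n+1)$. From $c_n\pi_n^yAv=\sum_jc_jY_{nj}\pi_j^xv$ we get
\[
\|(I-Q_k^y)Av\|\le\|\pi_n^yAv\|\le\frac{Cs_n}{s_{n-1}c_n}\sum_{j<n}c_j+\frac{\|Y\|}{n+1}+\frac{\|Y\|}{c_n}\sum_{j>n}c_j\longrightarrow0 .
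\]
Thus $A$ is $(x,y)$-admissible, and Lemma \ref{lem:systems}(ii) applies.

(iii) The operator $Y'=\Psi_yY\Psi_x^{-1}$ satisfies $Y'\Phi_x=\Phi_yY|E$ and preserves $\ran D$. By the closed graph theorem $D^{-1}Y'D$ is bounded, so $\|Y'_{nj}\|\le Cs_n/s_j$. Now apply (ii).
\end{proof}

\begin{proposition}\label{prop:three}
Let $N$ be one of the following operators:
\begin{enumerate}
\item[\rm(A)] $N_1^{(\infty)}$, where $N_1^{r+1}=0$ and $\ran N_1^r$ is not closed;
\item[\rm(B)] $(S(z^m)\oplus S(z^l))^{(\infty)}$, where $m>l\ge2$;
\item[\rm(C)] $(S(z^m)\oplus S(z))^{(\infty)}$, where $m\ge3$.
\end{enumerate}
Then there is a continuous map $x\mapsto M_x$ from $2^\N$ to $\lat(N)$ such that
\[
xRy\ \Longrightarrow\ M_x\prec M_y,\qquad M_x\prec_0M_y\ \Longrightarrow\ xRy .
\]
\end{proposition}
\begin{proof}
In each case $M_x$ is the range of an operator which is bounded below and depends continuously on $x$ in norm. So $M_x$ is closed and depends continuously on $x$. For the first implication we use $\widehat A$ from Lemma \ref{lem:range}(i). For the second, $X$ denotes an operator commuting with $N$ which maps $M_x$ injectively into $M_y$.

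(A) Write $N=N_1\otimes I_\E$. The operator $N_1^{*r}$ is not bounded below on $\ran N_1^r$. So we can choose, by induction, unit vectors $e_n=N_1^rf_n\in\ker N_1$ such that
\[
\|f_j\|\,\|N_1^{*r}e_n\|\le s_n/s_j\qquad(j<n).
\]
Let $P_n$ be the projection of $\E$ onto its $n$th summand. Define an isometry by $\iota v=\sum_ne_n\otimes P_nv$, and put $M_x=\iota\Phi_xE\subset\ker N$. If $xRy$, then $(I\otimes\widehat A)\iota=\iota\widehat A$, so $I\otimes\widehat A$ implements $M_x\prec M_y$.

Conversely, $X\iota\Phi_x=\iota\Phi_yA$ for some injective $A$, so $Y=\iota^*X\iota$ satisfies $Y\Phi_x=\Phi_yA$. For unit vectors $v\in P_j\E$ and $w\in P_n\E$ with $j<n$,
\[
|\langle Yv,w\rangle|=|\langle X(f_j\otimes v),N_1^{*r}e_n\otimes w\rangle|\le\|X\|s_n/s_j .
\]
Lemma \ref{lem:range}(ii) gives $xRy$.

In the two remaining cases, $\G$ is a second copy of $\E$, and $\tilde g\in\G$ is the copy of $g\in\E$.

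(B) Index the cells of size $m$ by $E$ and the cells of size $l$ by $\E'\oplus\G$. Put
\[
M_x=\{[v]_1+[D_xg]_2+[\tilde g]_1:v,g\in\E\}.
\]
This subspace is invariant, with
\[
NM_x=[\ran D_x]_1,\qquad \ol{NM_x}=[\E]_1,\qquad M_x\cap\ran N^l=[E]_1 .
\]
If $xRy$, let $\widehat A$ act on the index spaces $E$, $\E'$ and $\G$. The resulting quasiaffinity commutes with $N$. It maps $M_x$ densely into $M_y$ because $\widehat AD_x=D_y\widehat A$.

Conversely, $X$ respects the three displayed spaces. So $X[v]_1=[Yv]_1$ for an operator $Y$ on $\E$ which satisfies the hypotheses of Lemma \ref{lem:range}(iii).

(C) Index the cells of size $m$ by $E\oplus\G$ and the cells of size one by $\E'$. For $v\in E$ and $v'\in\E'$, put $\sigma(v+v')=[v]_2+[v']_1$. The subspace
\[
M_x=\{[v]_1+\sigma(D_xg)+[\tilde g]_1:v\in E,\ g\in\E\}
\]
is invariant, and the first implication is proved as in (B).

Conversely, $X$ induces an operator on the quotient
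\[
\ker N^2/\ran N^{m-1}\cong[E\oplus\G]_2\oplus[\E']_1 .
\]
The image of $M_x$ in this quotient is $\sigma(\ran D_x)$, with closure $\sigma(\E)$. We thus obtain an operator $Y$ on $\E$ with $Y\ran D_x\subset\ran D_y$. As $m\ge3$, the image of $\ker N^2\cap\ran N$ is $[E\oplus\G]_2$, which meets $\sigma(\E)$ in $\sigma(E)$. Hence $YE\subset E$.

For $v\in E$ we have $X[v]_2-[Yv]_2\in\ran N^{m-1}$, and applying $N$ gives $X[v]_1=[Yv]_1$. Since $[E]_1\subset M_x$, the operator $Y$ is injective on $E$. Lemma \ref{lem:range}(iii) gives $xRy$.
\end{proof}

We are now ready for the main theorem.

\begin{theorem}\label{thm:main}
Let $T_0$ be an operator of class $C_0$, and let $T=T_0\oplus T_0\oplus\cdots$.
\begin{enumerate}
\item[\rm(i)] If every root part of $T_0$ is tame, then $\prec$ is a Borel relation on $\lat(T)$.
\item[\rm(ii)] Otherwise, $\prec$ is a universal analytic quasi-order on $\lat(T)$, quasisimilarity is a universal analytic equivalence relation on $\lat(T)$, and some quasiaffine orbit in $\lat(T)$ is not Borel.
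\end{enumerate}
\end{theorem}
\begin{proof}
The root parts of $T$ are the infinite ampliations of those of $T_0$, and ampliation preserves tameness. So (i) follows from Theorem \ref{thm:borel}.

Suppose that the root part of $T_0$ at $\lambda$ is not tame. By Lemma \ref{lem:split}(ii), there are two possibilities up to similarity. Either it has a summand $N_1$ as in (A), or it is a direct sum of cells of at least two sizes, the largest of which is at least three. In both cases $T-\lambda$ is similar to an operator with a direct summand of type (A), (B) or (C). By Proposition \ref{prop:three} and Lemma \ref{lem:summand}, $xRy$ if and only if $\kappa M_x\prec\kappa M_y$. Since $R$ was arbitrary, $\prec$ is universal.

If $R$ is an equivalence relation, the same map reduces $R$ to $\sim$. For the last assertion, take an equivalence relation whose only non-trivial class is an analytic set which is not Borel.
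\end{proof}

\section{Non-uniform Jordan operators}

The constructions in (B) and (C) use two sizes of cells, each repeated infinitely often. This cannot happen in a root part of a Jordan operator. We now show that a single larger cell is enough to produce an orbit which is not Borel. Let
\[
\mathcal D=\Big\{t\in\ol{\D}^{\,\N}:\ \liminf_{n\to\infty}4^n|\tau-t_n|=0\ \text{ for some }\tau\in\C\Big\}.
\]

\begin{lemma}\label{lem:dioph}
The set $\mathcal D$ is complete analytic.
\end{lemma}
\begin{proof}
It is clearly analytic. We reduce to it the set of trees on $\N$ with an infinite branch, which is complete analytic \cite[Theorem 27.1]{Kec}.

Reserve disjoint infinite subsets of $\N$, one for each finite sequence $s\in\N^{<\N}$. By induction on the length $|s|$, choose an integer $n(s)$ in the set reserved for $s$ and a closed disc $\Delta_s\subset\D$ with centre $a_s$ and radius $4^{-n(s)}$. We require that the discs attached to the immediate successors of $s$ be pairwise disjoint and lie within distance $4^{-n(s)}/(|s|+1)$ of $a_s$. Given a tree $\Sigma$, put $t_{n(s)}=a_s$ for $s\in\Sigma$, and put $t_n=1/(n+1)$ for all other $n$. The map $\Sigma\mapsto t$ is continuous.

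If $\Sigma$ has an infinite branch, the common point of the discs along that branch shows that $t\in\mathcal D$. Conversely, let $\tau$ witness that $t\in\mathcal D$. Since $4^n|\tau-1/(n+1)|\to\infty$, the point $\tau$ lies in $\Delta_s$ for infinitely many $s\in\Sigma$. These sequences are pairwise comparable, so $\Sigma$ has an infinite branch.
\end{proof}

For a positive sequence $(a_i)$, let $\ell^2(a_i)$ be the space of sequences $(x_i)_{i\ge0}$ with $\sum a_i^2|x_i|^2<\infty$. Put $w_i=4^{i^2}$, $H_3'=\ell^2(w_i)$ and $H_1'=\ell^2(1/w_i)$. Let $H_3\subset H_3'$ and $H_1\subset H_1'$ be the subspaces where $x_0=0$. Let $f$ and $g$ be the indicator sequences of the odd and of the even integers, and let $\mathbf 1=(0,1,1,\ldots)$. For $t\in\ol{\D}^{\,\N}$, define $q_t$ by $q_t(2n)=-t_n$ and $q_t(2n+1)=1$.

We regard the Hilbert spaces $H_2=H_3\oplus\C$ and $H_2'=\ell^2(2^i)\oplus\C^2$ as spaces of sequences, through the injective maps
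\[
(x,\alpha)\mapsto x+\alpha\mathbf 1,\qquad (x,\tau,\mu)\mapsto x+\tau g+\mu q_t .
\]
Then $H_3\subset H_2\subset H_1$ and $H_3'\subset H_2'\subset H_1'$, with bounded inclusions. The formula $(x_3,x_2,x_1)\mapsto(0,x_3,x_2)$ defines operators $N$ on $K=H_3\oplus H_2\oplus H_1$ and $N_t$ on $K'=H_3'\oplus H_2'\oplus H_1'$. Both have cube zero. The Hilbert space $K'$ does not depend on $t$, and $t\mapsto N_t$ is norm continuous. We identify $H_1$ with $\ker N$ and $H_1'$ with $\ker N_t$, so that $f$ belongs to both kernels.

\begin{lemma}\label{lem:marked}
There is a quasiaffinity $A:K\to K'$ with $AN=N_tA$ and $Af=f$ if and only if $t\in\mathcal D$.
\end{lemma}
\begin{proof}
Let $A$ be such an operator, and let $Y:H_1\to H_1'$ be its restriction. Since $H_2=\ker N\cap\ran N$, and similarly for $N_t$, we have $YH_2\subset H_2'$. The relation $N_t^2A=AN^2$ shows that the first coordinate of $A(x_3,x_2,x_1)$ is $Yx_3$. Hence $Y$ maps $H_3$ boundedly onto a dense subspace of $H_3'$.

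Let $(Y_{ij})$ be the matrix of $Y$ with respect to the coordinate sequences $e_j$, and put $d_i=Y_{ii}$. Boundedness on $H_3$ and on $H_1$ gives
\begin{equation}\label{eq:off}
|Y_{ij}|\le C\min(w_j/w_i,\,w_i/w_j)\le4C\cdot16^{-\max(i,j)}\qquad(i\neq j).
\end{equation}
So $(Yx)_i=d_ix_i+o(2^{-i})$ for every bounded sequence $x\in H_1$. From $Yf=f$ we get $d_{2n+1}\to1$. Write $Y\mathbf 1=x+\tau g+\mu q_t$ with $x\in\ell^2(2^i)$. The odd coordinates give $\mu=1$, and the even coordinates give
\[
d_{2n}=\tau-t_n+o(4^{-n}).
\]

Suppose that $t\notin\mathcal D$. Then $|d_i|\ge c2^{-i}$ for some $c>0$ and all large $i$. Put $\delta_j=d_j$ if $d_j\ne0$, and $\delta_j=1$ otherwise. By \eqref{eq:off}, the matrix $(Y_{ij}/\delta_j)_{i\ge0,\,j\ge1}$ is a Hilbert--Schmidt perturbation of the inclusion of $\ell^2(\N\setminus\{0\})$ in $\ell^2(\N)$. It is therefore Fredholm of index $-1$, and its columns do not span a dense subspace of $\ell^2(\N)$. But the vectors $Ye_j$ span a dense subspace of $H_3'$, hence of $\ell^2(\N)$. This contradiction shows that $t\in\mathcal D$.

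Conversely, let $\tau$ witness that $t\in\mathcal D$. Choose an infinite set $\Lambda$ of positive even integers which contains every $2n>0$ with $t_n=\tau$ and satisfies $\sum_{2n\in\Lambda}16^n|\tau-t_n|^2<\infty$. Let $d$ be the sequence $\tau g+q_t$ with the entries indexed by $\Lambda\cup\{0\}$ replaced by zero. Then $d$ is bounded, $d\in H_2'$, and $d_i\ne0$ for $i\notin\Lambda\cup\{0\}$. Multiplication by $d$ is a bounded map $Y:H_j\to H_j'$ for $j=1,2,3$, and $Yf=f$.

Let $P$ be the coordinate projection of $H_1'$ onto the space $L\subset H_1$ of sequences supported in $\Lambda$. Some compact operator $G:L\to K'$ has dense range. Some compact $G$ makes $PN_t^2G$ injective, for instance $Ge_i=\eps_i(e_i,0,0)$ with small $\eps_i>0$. By Lemma \ref{lem:generic}, we can choose $G$ with both properties. Define
\[
A(x_3,x_2,x_1)=(Yx_3,Yx_2,Yx_1)+GPx_3+N_tGPx_2+N_t^2GPx_1 .
\]
Then $AN=N_tA$ and $Af=f$. The range is dense because $A(e_i,0,0)=Ge_i$ for $i\in\Lambda$.

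If $x\in H_1$ and $Ax=0$, then $Yx+N_t^2GPx=0$. Since $PY=0$, applying $P$ gives $Px=0$. Then $Yx=0$, and so $x=0$. Thus $A$ is injective on $\ker N$, hence injective.
\end{proof}

\begin{theorem}\label{thm:jordan}
Let $J=\bigoplus_nS(\theta_n)$ be a Jordan operator, let $\lambda\in\D$, and let $k_n$ be the order of $\lambda$ as a zero of $\theta_n$. If $k_0>\lim_nk_n\ge3$, then some invariant subspace of $J$ has a quasiaffine orbit in $\lat(J)$ which is complete analytic, and in particular not Borel.
\end{theorem}
\begin{proof}
Put $l=k_0$ and $m=\lim_nk_n$. The root part of $J$ at $\lambda$ is similar to $\bigoplus_nS(z^{k_n})$, which has the direct summand $V=S(z^l)\oplus S(z^m)^{(\infty)}$.

We realize $V$ on
\[
[K]_1\oplus\cdots\oplus[K]_m\oplus[\C f]_{m+1}\oplus\cdots\oplus[\C f]_l
\]
by $[k]_i\mapsto[k]_{i-1}$, and also in the same way with $K'$ in place of $K$. The two realizations are unitarily equivalent, and we identify them by a fixed unitary. Consider the invariant subspaces
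\begin{align*}
M&=\{[k]_1+[Nk]_2+[N^2k]_3:k\in K\},\\
M_t&=\{[k]_1+[N_tk]_2+[N_t^2k]_3:k\in K'\}.
\end{align*}
The map $t\mapsto M_t$ is continuous. The parametrizations by $k$ identify $V|M$ with $N$ and $V|M_t$ with $N_t$. Both subspaces meet $\ran V^m$ in $[\C f]_1$.

If $t\in\mathcal D$ and $A$ is as in Lemma \ref{lem:marked}, then $[k]_i\mapsto[Ak]_i$ implements $M\prec M_t$. If $M\prec_0M_t$, we obtain a quasiaffinity $A:K\to K'$ with $AN=N_tA$ and $Af\in\C f$. After rescaling $Af=f$, so $t\in\mathcal D$. By Lemma \ref{lem:summand}, $\kappa M\prec\kappa M_t$ in $\lat(J)$ if and only if $t\in\mathcal D$. Lemma \ref{lem:dioph} completes the proof.
\end{proof}

The theorem applies to $S(z^4)\oplus S(z^3)\oplus S(z^3)\oplus\cdots$. On the other hand, Theorem \ref{thm:borel} shows that $\prec$ is Borel on $\lat(J)$ if at every $\lambda$ we have $\lim_nk_n=0$, or $\lim_nk_n=k_0$, or $k_0\le2$. For Jordan operators, the only situation these two results do not decide is that of a point $\lambda$ with $k_0\ge3$ and $\lim_nk_n\in\{1,2\}$. We also do not know whether the dichotomy between Borel and universal extends to operators of class $C_0$ which are not infinite ampliations.

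\end{document}
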